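# Plane continua of span zero with prescribed tree types, and a question of Lewis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The class of trees $S$ for which a continuum is $S$-like is closed under passing to monotone preimages. We show that every class with this property, including the empty class, is realized by an indecomposable plane continuum of span zero whose nondegenerate proper subcontinua are arcs. This answers the three questions of Hoehn and Maldonado-Garcia. We also answer a question of Lewis: for every graph $G$ there is an atriodic $G$-like continuum that is not $H$-like for any proper monotone image $H$ of $G$.

## 1. Introduction

All maps are continuous. Graphs and trees are finite, connected and nondegenerate. For a graph $H$, a continuum $X$ is *$H$-like* if for every $\varepsilon>0$ there is an *$\varepsilon$-map* $X\to H$, that is, a map whose fibres have diameter less than $\varepsilon$. We do not require these maps to be onto, but our theorems also hold if one does.

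An *arc continuum* is a continuum whose nondegenerate proper subcontinua are arcs. Indecomposable arc continua are atriodic. A continuum $X$ has *span zero* if any two maps $f_1,f_2$ from a continuum $Y$ to $X$ with $f_1(Y)=f_2(Y)$ agree at some point.

For trees, write $T\preceq S$ if $T$ is a monotone image of $S$. This holds in particular if $T$ embeds in $S$.

### Previous results

- Ingram [I] constructed an indecomposable plane arc continuum that is triod-like but not arc-like. Hoehn [H] constructed one that also has span zero.
- Minc [Mi], for $n=3$, and Kennaugh [Ke], for all $n\ge3$, constructed indecomposable arc continua that are simple $(n+1)$-od-like but not simple $n$-od-like.
- Hoehn and Maldonado-Garcia [HM, Theorem 7.1] obtained such continua in the plane. Their examples have positive span. They announce span zero versions, again for $n$-ods.

The following questions are left open in [HM, Section 8]. In the first two, $T_1\preceq T_2$ and $T_2\not\preceq T_1$.

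1. Is there an indecomposable $T_2$-like plane arc continuum that is not $T_1$-like?
2. Is there a $T_2$-like (plane) continuum of span zero that is not $T_1$-like?
3. Is there a tree-like (plane) continuum of span zero that is not $T$-like for any tree $T$?

Lewis [L, Question 27], as quoted in [HM], asks whether for every graph $G$ there is an atriodic $G$-like continuum that is not $H$-like for any graph $H$ which is a monotone image of $G$ but not vice versa.

### New results

Call a class $\mathcal U$ of trees *upward closed* if $T\in\mathcal U$ and $T\preceq S$ imply $S\in\mathcal U$. For any continuum $X$, the class of trees $S$ such that $X$ is $S$-like is upward closed, by (F1) below. There is no other restriction, even for plane continua of span zero.

**Theorem A.** *Let $\mathcal U$ be an upward closed class of trees, possibly empty. There is an indecomposable tree-like arc continuum $X\subset\mathbb R^2$ of span zero such that, for every tree $S$,*
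$$X\text{ is }S\text{-like}\iff S\in\mathcal U .$$

Taking $\mathcal U=\{S:T_2\preceq S\}$ answers Questions 1 and 2 affirmatively, with a single continuum for all $T_1$. The case where $T_2$ is an $(n+1)$-od contains both the theorem and the announced result of [HM]. Taking $\mathcal U=\emptyset$ answers Question 3.

**Theorem B.** *Let $G$ be a graph with a branch point. There is an indecomposable $G$-like arc continuum $X_G$ that is not $H$-like for any monotone image $H$ of $G$ not homeomorphic to $G$. If $G$ is planar, so is $X_G$.*

This answers Lewis's question, which is trivial for the arc and the circle.

### Method

Our bonding map $T'\to T$ draws $T'$ in a strip as a bundle of parallel, drifting zigzags, and then winds the strip around $T$. The drift makes the span small. Suppose $T\not\preceq S$. We show that a map to $S$ whose fibres are small over $T$ approximately determines first the winding number, then the height in the strip, and then the strand of the bundle. Its fibres are therefore small over $T'$.

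Winding around a tree comes from [I, HM]. From [H] we take the use of shifting zigzags, and of slowly varying turning points in an arc on which the bonding maps are isometric. Passing from one level of an inverse sequence to the next is also the strategy of [Mi, H, HM]. Obtaining planarity from an inverse limit of spheres follows the method of Barge and Martin [BM]. No result of these papers is used.

We use the following standard facts. Here $b_1$ denotes the first Betti number.

- **(F1)** A nondegenerate monotone image $H$ of a graph $G$ is obtained, up to homeomorphism, by contracting edges. Hence $H$ has $\varepsilon$-maps onto $G$, and $b_1(H)\le b_1(G)$. If $b_1(H)=b_1(G)$, then $H$ has no more leaves and no more branch points than $G$, and one of these counts is smaller unless $H\cong G$. A connected subgraph with the same $b_1$ is a monotone image.
- **(F2)** Let $G\subset S^2$ be a graph. An embedding of $G$ in an oriented sphere that preserves the cyclic order at every vertex extends to a homeomorphism of spheres [AM].
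- **(F3)** A monotone surjection $S^2\to S^2$ is a uniform limit of homeomorphisms [Y]. Hence an inverse limit of spheres with such bonding maps is a sphere [B].
- **(F4)** An inverse limit of arcs with monotone surjective bonding maps is an arc [C]. Collapsing finitely many disjoint arcs in $S^2$ to points gives a sphere [Mo].
- **(F5)** In every infinite sequence of trees, some term embeds in a later one [Kr].

## 2. Maps into a tree

A *plane tree* will mean a tree $T\subset S^2$ with at least one branch point and a distinguished leaf $o$. Its vertices are its leaves and branch points. Every edge has length $1$, and $d$ is the path metric.

Let $n$ be twice the number of edges. The *boundary walk* $w:\mathbb R\to T$ starts at $w(0)=o$, moves with speed $n$, and leaves each vertex along the edge following the arrival edge in the cyclic order. It has period $1$, and in each period it traverses every edge once in each direction.

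Let $\Gamma$ be a finite combinatorial tree, with vertices of degree two allowed. Let $\beta:\Gamma\to T$ be a graph homomorphism, so that vertices go to vertices and edges to edges. A *weighting* assigns an integer $c(\epsilon)$ to every edge $\epsilon$ of $\Gamma$, subject to the following condition:

> For every vertex $x$, the total weight of the edges at $x$ lying over $e$ is the same for all edges $e$ at $\beta(x)$.

Empty sums are zero. Denote the common value by $c(x)$. The total weight over an edge of $T$ equals the total weight of the vertices over either of its ends. It is therefore independent of the edge, and we call it the *degree*.

**Lemma 2.1.** *If $\Gamma$ has a weighting of nonzero degree, then $T$ embeds topologically in $\Gamma$.*

*Proof.* Replace $\Gamma$ by a minimal subtree that has such a weighting $c$. Then:

(i) If $c(x)=0$, all edges at $x$ lie over one edge of $T$.

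Otherwise, group the branches at $x$ according to the image of their first edge. Each group is a smaller subtree on which $c$ is a weighting, and the degrees of these weightings add up to the original degree. This contradicts minimality.

Root $T$ at $o$, and root $\Gamma$ at a vertex $x_0$ over $o$. Write $T_v$ and $\Gamma_x$ for the subtrees formed by a vertex and its descendants. Let $c_x(v)$ be the total weight of the vertices of $\Gamma_x$ over $v$.

*Claim.* Let $v\ne o$. Suppose that the parent of $x$ lies over a vertex outside $T_v$ and that $c_x(v)\neq0$. Then for some vertex $z$ of $\Gamma_x$ there is an embedding $T_v\to\Gamma_z$ taking $v$ to $z$.

We use induction on the size of $T_v$. Call a vertex over $v$ an *entry* if its parent lies over the parent of $v$. We have:

(ii) If $u$ or its parent lies over a vertex outside $T_v$, then $c_u(v)$ is a sum of numbers $c_z(v)$ with $z$ an entry in $\Gamma_u$.

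Indeed, the first vertex over $v$ on any descending path from $u$ is an entry.

So $\Gamma_x$ contains an entry $z$ with $c_z(v)\ne0$. Choose one with no other such entry among its descendants. If $v$ is a leaf, we are done. Otherwise let $v_1,\dots,v_m$ be its children.

By (ii) and the choice of $z$, every child $u$ of $z$ lying over the parent of $v$ has $c_u(v)=0$. If $c(z)=0$, all children of $z$ are of this kind by (i), which gives $c_z(v)=0$. Thus $c(z)\neq0$.

For a child $u$ of $z$, counting the weights of the edges over $vv_i$ from both ends gives
$$c_u(v_i)=c_u(v)+\begin{cases}c(zu)&\text{if }\beta(u)=v_i,\\0&\text{otherwise.}\end{cases}$$
Consider the vectors $\xi_u=(c_u(v_i))_{i=1}^m$. Their sum is $c_z(v)\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. The sum of those with $\beta(u)=v_i$ is $c(z)\mathbf e_i$ plus a multiple of $\mathbf 1$. Hence the $\xi_u$ span $\mathbb Q^m$.

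A nonzero term in a nonzero $m\times m$ minor gives distinct children $u_1,\dots,u_m$ with $c_{u_i}(v_i)\ne0$. Apply the inductive hypothesis to each pair $u_i,v_i$, and join the roots of the resulting copies of $T_{v_i}$ to $z$. This proves the claim.

Finally, let $v$ be the neighbour of $o$. Some child $x$ of $x_0$ has $c_x(v)\ne0$. Apply the claim and join $z$ to $x_0$. ∎

**Lemma 2.2.** *Let $T$ be a plane tree and $S$ a tree with $T\not\preceq S$. Let $\alpha:[0,1]\to S$ be a loop and $p:[0,1]\to\mathbb R$ a path such that*
$$\alpha(a)=\alpha(b)\ \Longrightarrow\ d(wp(a),wp(b))<\tfrac14 .$$
*If $j\in\mathbb Z$ and $|p(0)-j|\le\frac1{4n}$, then $|p(1)-j|<\frac1{2n}$.*

*Proof.* This is clear if $\alpha$ is constant. Otherwise we may assume that $\alpha$ is onto. Subdivide $S$, with $\alpha(0)$ as a vertex, so finely that $wp(\alpha^{-1}(\epsilon))$ has diameter less than $1/4$ for every closed edge $\epsilon$.

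For each vertex $x$ choose a point of $wp(\alpha^{-1}(x))$, and let $\beta(x)$ be a vertex of $T$ nearest to it. Then $\beta(\alpha(0))=o$, and adjacent vertices have equal or adjacent images. Contract the edges whose ends have equal images. This gives a monotone image $\Gamma$ of $S$ and a homomorphism $\beta:\Gamma\to T$.

Take a fine partition $0=a_0<\dots<a_r=1$, and let $x_i$ be a vertex of the subdivision nearest to $\alpha(a_i)$. We may assume that consecutive $x_i$ are equal or adjacent, and that $|p(a_{i+1})-p(a_i)|<\frac1{2n}$. Since $d(wp(a_i),\beta(x_i))<3/4$, there is $\theta_i\in\frac1n\mathbb Z$ with
$$w(\theta_i)=\beta(x_i),\qquad |\theta_i-p(a_i)|<\tfrac3{4n}.$$
Thus $\theta_{i+1}-\theta_i\in\{0,\pm\frac1n\}$, and it vanishes exactly when $x_i=x_{i+1}$ in $\Gamma$. Also $\theta_0=j$. The number $\theta_r$ is an integer, and $|p(1)-\theta_r|<\frac1{2n}$ because $d(wp(1),o)<1/2$. It remains to show that $\theta_r=j$.

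Deleting repetitions, we obtain a closed walk through the states $(x_i,\theta_i\bmod1)$. For an oriented edge $\epsilon$ of $\Gamma$, let $c(\epsilon)$ be the number of steps along $\epsilon$ in which $\theta$ increases, minus the number of steps along the reverse of $\epsilon$ in which $\theta$ decreases. A closed walk in a tree traverses each edge equally often in both directions. Hence $c(\epsilon)$ does not depend on the orientation.

The walk enters and leaves each state $(x,\theta)$ equally often. So whenever $\beta(x)=w(\theta)$, the edges at $x$ over $w[\theta-\frac1n,\theta]$ have the same total weight as those over $w[\theta,\theta+\frac1n]$. Every pair of cyclically consecutive edges at $\beta(x)$ occurs in this way, so $c$ is a weighting. Its degree is the winding number $\theta_r-\theta_0$. If this were nonzero, Lemma 2.1 would give $T\preceq\Gamma\preceq S$. ∎

In the next two lemmas, $\alpha:Z\to S$ is a map of trees, $S$ has $k$ leaves, and $f:Z\to\mathbb R$ is a map. We write $a\sim b$ if $\alpha(a)=\alpha(b)$.

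**Lemma 2.3.** *Let $\lambda$ be a positive integer and $I$ a closed interval of length $(k+3)\lambda$. Suppose that $|f(a)-f(b)|<\lambda$ whenever $a\sim b$ and $f(a)\in I\cap\mathbb Z$. Then there are no points $a\sim b$ with $I\subset[f(a),f(b)]$.*

*Proof.* Suppose $a,b$ are such points. Choose integers $t_0<\dots<t_{k+2}$ in $I$ with consecutive differences $\lambda$. The closed sets $W_i=\alpha(f^{-1}(t_i))$, for $1\le i\le k+1$, are pairwise disjoint and miss $\alpha(a)$.

Let $U$ be the component of $S\setminus\bigcup W_i$ containing $\alpha(a)$. Its boundary points are leaves of the subtree $\overline U$, so there are at most $k$ of them. Hence some $W_i$ misses $\overline U$.

On the arc from $a$ to $b$, the set $\alpha^{-1}(\overline U)$ splits into two closed sets. One contains $a$ and has $f<t_i$. The other contains $b$ and has $f>t_i$. Let $a'$ be the last point of the first set, and $b'$ the next point of the second. Between them, $\alpha$ leaves $\overline U$ and returns. Since $S$ is a tree, $\alpha(a')=\alpha(b')\in\partial U$.

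This point lies in some $W_{i'}$ with $i'\ne i$. Both $f(a')$ and $f(b')$ then differ from $t_{i'}$ by less than $\lambda$, contradicting $f(a')<t_i<f(b')$. ∎

**Lemma 2.4.** *Let $A\subset Z$ be an arc such that $\alpha(A)$ contains no branch point of $S$.*

*(a) Every arc in $\alpha(A)$ is the image of a subarc of $A$, with ends going to ends.*

*(b) Suppose that $f$ varies by less than $\lambda$ on every fibre of $\alpha$, and maps $A$ homeomorphically onto $[t-\mu-\lambda,\,t+\mu+\lambda]$, where $\mu>0$. Let $a\in A$ satisfy $f(a)=t$. If $B\subset Z$ is connected, $f(B)\subset[t-\mu,t+\mu]$ and $\alpha(a)\in\alpha(B)$, then $\alpha(B)\subset\alpha(A)$.*

*Proof.* For (a), take a minimal subarc joining the preimages of the two ends.

For (b), let $a_\pm$ be the ends of $A$. We have $\alpha(a_-)\notin\alpha[a,a_+]$ and $\alpha(a_+)\notin\alpha[a_-,a]$. Hence $\alpha(a)$ lies strictly between $\alpha(a_-)$ and $\alpha(a_+)$ in the arc $\alpha(A)$. The open arc between these two points is a component of their complement in $S$. The connected set $\alpha(B)$ meets this component and misses both points, so it lies in the component. ∎

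## 3. The bonding map

Put $\sigma=1/16$. For a plane tree $T$ define
$$J=\{x:d(x,o)\le\sigma\},\qquad \tau(x)=\min\{\sigma,d(x,o)\},$$
$$F=J\cup\{\text{leaves}\},\qquad V=J\cup\{\text{vertices}\}.$$

Let $T'$ be a second plane tree, with $q$ leaves. Its associated objects carry primes. Fix an integer $D\ge\operatorname{diam}T'$ and an even integer $K>q$, and put
$$L=DK+1,\qquad M=KqL.$$
From these data we construct a map $g:T'\to T$.

### Zigzags in a strip

Root $T'$ at the neighbour of $o'$. Number its leaves $\ell_0,\dots,\ell_{q-1}=o'$ in the order in which $w'$ visits them during $(-1,0]$. For $x\in T'$, the leaves whose arcs to the root contain $x$ have consecutive indices. Let $\nu(x)$ be the least of these indices.

Define a *height* $y:T'\to[0,L]$ as follows. A branch point at distance $i$ from the root has height $iK$, and every leaf has height $L$. On each edge $y$ is affine, except for one break at the inner end of $J'$, specified below. A *lap* is an arc that $y$ maps homeomorphically onto $[m,m+1]$ for some integer $m$.

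Let $t_0<\dots<t_{q-1}=0$ be the last $q$ nonpositive times at which $w$ is at a leaf of $T$. Then $t_0>-q$ and $t_{q-2}\le-2/n$. At points $x$ of integer height $m$, set
$$P(x)=\begin{cases}K\,(q(m-L)+\nu(x))&\text{if $m$ is even},\\ K\,(qm+\nu(x))&\text{if $m$ is odd and }m<L,\\ M+t_i&\text{if }x=\ell_i.\end{cases}$$
Points of the second kind are called *peaks*. On each lap, let $P$ be an affine function of $y$.

Choose the height of the inner end of $J'$ in $(L-1,L)$ so that $P=M-\sigma/n$ there. Thus $P(x)=M-d(x,o')/n$ on $J'$. Outside $J'$, the slope of $y$ is at least $K$.

The following properties hold.

- **(P1)** $P\le-K$ at even heights and $P\ge K$ at odd heights. Also $|P|\le M$, and the set $\{P>M-2/n\}$ lies in the lap ending at $o'$.
- **(P2)** Among points whose heights are integers of the same parity, greater height implies greater $P$. The values of $P$ at distinct peaks differ by at least $K$.
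- **(P3)** The map $(P,y):T'\to[-M,M]\times[0,L]$ is an embedding. For a suitable orientation of the rectangle, it preserves all cyclic orders.

The first two follow from the formulas. For (P3), note that $P$ orders the points at each integer height according to $\nu$. Laps over the same interval therefore have their upper and lower ends in the same order, and meet only at a common lower end. At each branch point, the upward edges appear from left to right in the order of the boundary walk.

### Winding the strip

Let $\rho(t)=\sigma/(1+e^t)$, so that $-1<\rho'<0$. Fix a nondecreasing map $\chi:\mathbb R\to\mathbb R$ with $\chi(t+1)=\chi(t)+1$ and $\chi=0$ on $[-\frac14,\frac14]$. Define
$$s(x)=\rho\Big(\chi(P(x))+\frac{y(x)}{2L}\Big)-\rho\Big(M+\frac12\Big)\in[0,\sigma).\tag{1}$$

For $0\le s\le\sigma$, let $\Phi(\theta,s)=w(\theta)$ if $d(w(\theta),o)\ge s$. Otherwise let $\Phi(\theta,s)$ be the point of $J$ at distance $s$ from $o$. Set
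$$g(x)=\Phi(P(x),s(x)).$$
Thus $g(x)=wP(x)$ unless both points lie in $J$, and
$$d(g(x),o)=\max\{d(wP(x),o),\,s(x)\}.\tag{2}$$

Call a map $h:Z\to T$ *taut* if, for every arc $E\subset T\setminus V$, it takes each component of $h^{-1}(E)$ homeomorphically onto $E$.

**Lemma 3.1.**

*(a) The map $g$ takes $J'$ isometrically onto $J$, and $g(V')\subset F$. If $T'=T$, then $g$ fixes every leaf.*

*(b) The map $g$ is onto, and the image of every lap is $1/K$-dense in $T$.*

*(c) If $h:Z\to T'$ is taut, so is $gh$.*

*(d) Let $Y\subset T'$ be a continuum. Suppose either that $g(Y)$ misses $F$, or that $Y$ meets $F'$ and $g(Y)$ meets only one component of $F$. Then $Y$ is an arc or a point, and $g|_Y$ is injective.*

*Proof.* (a) On $J'$ we have $d(wP(x),o)=d(x,o')$ and
$$s(x)\le\frac{L-y(x)}{2L}\le M-P(x)\le d(x,o').$$
So $g=wP$ is an isometry there. At every point of integer height, $wP$ is a leaf, so $g$ takes a value in $F$. If $T'=T$, then $w(t_i)=\ell_i$.

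(b) On a lap, $P$ takes every value in $[-K,K]$. So the image of the lap is a connected set containing $T\setminus J$ and a point within $\rho(K)<1/K$ of $o$. Surjectivity now follows from (a).

(c) Let $E\subset T\setminus V$ be an arc. Then $g^{-1}(E)=(wP)^{-1}(E)$ is a finite union of disjoint arcs in $T'\setminus V'$. Each lies inside a lap and is mapped homeomorphically onto $E$ by $g=wP$. Apply the tautness of $h$ to these arcs.

(d) In the first case, $Y$ contains no point of integer height, so it lies in a lap. Moreover $g=wP$ on $Y$, and $w$ is injective between consecutive visits to leaves.

In the second case, $Y$ meets the component of $F'$ containing some leaf $\ell$. Move from $\ell$ down its lap until $g$ first reaches another component of $F$. The arc traversed contains $Y$, and $wP$ is injective on it. On this arc $g=wP$, except possibly on an initial subarc mapped into $J$. There both terms in (2) increase strictly as we move away from $\ell$. So $g$ is injective on the arc. ∎

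**Lemma 3.2.** *Let $Y$ be a continuum, and let $f_1,f_2:Y\to T'$ satisfy $f_1(Y)\subset f_2(Y)$. Then $d(gf_1(z),gf_2(z))<2/K$ for some $z\in Y$.*

*Proof.* Write $P_i=Pf_i$ and $y_i=yf_i$. By (P1) and (P2):

$(*)$ If $m$ is even, $y(x)\le m$ and $y(x')\ge m+1$, with equality in at least one of these, then $P(x)<P(x')$.

Let $Y^+$ be the set of points where $y_1\le m$ and $y_2\ge m+1$ for some even $m$. Define $Y^-$ by interchanging the indices. These sets are closed and disjoint, and $|y_1-y_2|<3$ outside their union. It suffices to find $z\notin Y^+\cup Y^-$ with $P_1(z)=P_2(z)$. Indeed, the two values of $s$ at such a point differ by less than $3/(2L)<2/K$, and $\Phi$ is $1$-Lipschitz in $s$.

If there is no such point, then $Y$ is the disjoint union of
$$U^+=Y^+\cup(\{P_2>P_1\}\setminus Y^-),\qquad U^-=Y^-\cup(\{P_2<P_1\}\setminus Y^+).$$
By $(*)$, we have $P_2>P_1$ on the boundary of $Y^+$ and $P_2<P_1$ on the boundary of $Y^-$. So both $U^+$ and $U^-$ are open.

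Let $z$ minimize $P_2$. Then $P_2(z)\le P_1(z)$. Suppose $z\in Y^+$, with witness $m$. The connected set $f_2(Y)$ contains $f_1(z)$ and $f_2(z)$, so it contains a point $x$ of height $m$. By $(*)$, $P(x)<P_2(z)$, contradicting minimality. Hence $z\in U^-$.

Symmetrically, using height $m+1$, a point maximizing $P_2$ lies in $U^+$. This contradicts the connectedness of $Y$. ∎

**Lemma 3.3.** *The map $g$ extends to a monotone surjection $\hat g:S^2\to S^2$.*

*Suppose that $T'=T$ and that $\gamma_1,\dots,\gamma_r\subset S^2$ are disjoint arcs, each meeting $T$ exactly in its two ends, which are leaves. Then $\hat g$ can be chosen to map each $\gamma_i$ monotonically onto itself.*

*Proof.* Cut $S^2$ along $T$. This gives a closed disc $\Delta$ with boundary $\mathbb R/\mathbb Z$, and a map $R:\Delta\to S^2$ that equals $w$ on the boundary and takes the interior homeomorphically onto $S^2\setminus T$.

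Attach the annulus $(\mathbb R/\mathbb Z)\times[0,\sigma]$ to $\Delta$ along the circle $s=0$, and extend $R$ by $\Phi$. Then identify points of the circle $s=\sigma$ that have the same image. Apart from a pause, $\Phi(\cdot,\sigma)$ is the boundary walk of the tree $\overline{T\setminus J}$. So the resulting space is a sphere $\Sigma$.

The induced surjection $R:\Sigma\to S^2$ is monotone, since its fibres are as follows.

- Over a point outside $T$, the fibre is a point.
- Over the point at distance $t<\sigma$ from $o$, it is the arc or point $\{\max(n|\theta|,s)=t\}$, where $|\theta|\le\frac12$.
- Over any other point of $T$, it is a union of radial segments whose ends on $s=\sigma$ have been identified.

Let $\iota=(P\bmod 1,s):T'\to\Sigma$, so that $g=R\iota$. Formula (1) defines $s$ on the whole rectangle $[-M,M]\times[0,L]$. The map $(P\bmod1,s)$ is injective on this rectangle: changing $P$ by an integer changes $\chi(P)$ by that integer, whereas $0\le y/(2L)\le1/2$. By (P3) and (F2), $\iota$ extends to a homeomorphism $\hat\iota:S^2\to\Sigma$. Put $\hat g=R\hat\iota$.

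Now let $T'=T$. Each leaf $\ell$ has $P(\ell)>M-1$ and $y(\ell)=L$. It therefore minimizes $s$ among the points of $T$ with $P\equiv P(\ell)\pmod 1$. So the radial segment from $\iota(\ell)$ to $\partial\Delta$, which is a point if $\ell=o$, meets $\iota(T)$ only in $\iota(\ell)$. These segments are disjoint, and $R$ collapses each to its leaf.

Extend $\iota$ over each $\gamma_i$ by mapping it homeomorphically onto the union of its lift to $\Delta$ and the two radial segments at its ends. This creates no new branch points. Apply (F2) to $T\cup\bigcup\gamma_i$. ∎

## 4. Small fibres pass to the next level

Let $h:Z\to T$ be a map to a plane tree. A map $\alpha:Z\to S$ is *$\delta$-fine for $h$* if $\alpha(a)=\alpha(b)$ implies
$$d(h(a),h(b))<\tfrac18\qquad\text{and}\qquad|\tau h(a)-\tau h(b)|<\delta .$$

**Proposition 4.1.** *For all $k$ and $D$ there are $\delta\in(0,\frac18)$ and $K_*$ with the following property. Let $g:T'\to T$ be as in Section 3, with parameters $D$ and $K\ge K_*$. Let $S$ be a tree with $k$ leaves such that $T\not\preceq S$. Let $Z$ be a tree and $h:Z\to T'$ a taut map. If $\alpha:Z\to S$ is $\delta$-fine for $gh$, then it is $\delta$-fine for $h$.*

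*Proof.* Put
$$C=k+3,\qquad \kappa=\min_{0\le t\le4Ck+1}|\rho'(t)|,\qquad \lambda=\lceil2L\delta/\kappa\rceil+4,\qquad\Lambda=C\lambda .$$
We have $\Lambda\le C(4DK\delta/\kappa+5)$. So we can choose $\delta$ and $K_*$, depending only on $k$ and $D$, such that every $K\ge K_*$ satisfies
$$K>4C(k+1),\qquad (k+2)(C+7)\Lambda<K/64.\tag{3}$$

We regard real functions on $T'$ as functions on $Z$ by composing with $h$. As before, $a\sim b$ means $\alpha(a)=\alpha(b)$. Note that $S$ has fewer than $k$ branch points.

**Step 1: the winding number.** If $a\sim b$, then $d(wP(a),wP(b))<\frac18+2\sigma=\frac14$. Applying Lemma 2.2 along the arc from $a$ to $b$ gives
$$a\sim b,\quad j\in\mathbb Z,\quad|P(a)-j|\le\tfrac1{4n}\quad\Longrightarrow\quad|P(b)-j|<\tfrac1{2n}.\tag{4}$$
Lemma 2.3, with tolerance $1$, now gives
$$a\sim b\ \Longrightarrow\ |P(a)-P(b)|<C.\tag{5}$$

We can already verify the second condition of fineness. Let $a\sim b$. If neither $h(a)$ nor $h(b)$ lies in $J'$, then both values of $\tau'$ are $\sigma$. If $h(a)\in J'$, then (4) gives $P(b)>M-\frac1{2n}$. By (P1) and Lemma 3.1(a), $\tau'=\tau g$ on the set $\{P>M-\frac1{2n}\}$. Hence $|\tau'h(a)-\tau'h(b)|<\delta$.

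**Step 2: the height.** Consider the $k+1$ intervals $[j-C-1,j+C+1]$ with $j=0,4C,\dots,4Ck$. By (5), the $P$-image of a fibre of $\alpha$ meets at most one of them. Fix $j$ so that, for $W=[j-C-1,j+C+1]$, the set $\alpha(P^{-1}(W))$ contains no branch point of $S$.

By (3), $W\subset(-K,K)$. Every lap therefore has a subarc, disjoint from $V'$, that $P$ maps homeomorphically onto $W$. By tautness, every point of $Z$ with $P\in W$ lies on an arc that $P$ maps homeomorphically onto $W$ and that $h$ maps into one lap.

Let $P(a)=j$ and $b\sim a$. By (2),
$$s(b)\le\tau gh(b)<\tau gh(a)+\delta=s(a)+\delta .$$
By (4), $\chi(P(b))=j$. So (1) and the definition of $\kappa$ give
$$y(b)>y(a)-2L\delta/\kappa.\tag{6}$$

To obtain a reverse inequality, take arcs $A\ni a$ and $B\ni b$ as above, lying over $W$ and $[j-1,j+1]$ respectively. By (5) and Lemma 2.4(b), $\alpha(B)\subset\alpha(A)$. Hence the point $b^*\in B$ with $P(b^*)=j$ satisfies $b^*\sim a^*$ for some $a^*\in A$. Apply (6) to the pair $b^*,a^*$. Since $y$ varies by less than $1$ on each of $A$ and $B$, we obtain
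$$|y(a)-y(b)|<2L\delta/\kappa+2 .$$

Define $\phi:T'\to\mathbb R$ as follows. On a lap over $[m,m+1]$, it is a homeomorphism onto $[m-\frac12,m+\frac12]$ that increases with $y$ and takes the value $m$ at the point where $P=j$. Then $|\phi+\frac12-y|\le1$, and $\phi$ is an integer exactly where $P=j$.

We have shown that $|\phi(a)-\phi(b)|<\lambda$ whenever $a\sim b$ and $\phi(a)\in\mathbb Z$. By Lemma 2.3,
$$a\sim b\ \Longrightarrow\ |\phi(a)-\phi(b)|<\Lambda.\tag{7}$$

**Step 3: the strand.** Suppose, for a contradiction, that $a_0\sim b_0$ and $d(h(a_0),h(b_0))\ge1/8$. The arc from $h(a_0)$ to $h(b_0)$ contains an arc of length $1/32$ lying in one edge and outside the interior of $J'$. On that arc $\phi$ varies by at least $K/32-2\ge K/64$. Choose a subarc $E$ such that $\phi(E)$ has length exactly $K/64$.

The set $\phi(V')$ is contained in
$$\{iK-\tfrac12:0\le i<D\}\cup[DK,DK+\tfrac12].$$
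So its intersection with $\phi(E)$ has diameter less than $\Lambda$. By (3), the interior of $\phi(E)$ contains $k+2$ closed intervals of length $(C+6)\Lambda$ at mutual distances at least $\Lambda$. By (7), one of them, say $I^+$, misses both $\phi(V')$ and the $\phi$-images of the fibres over all branch points of $S$.

The components of $\phi^{-1}(I^+)$ in $T'$ are arcs in $T'\setminus V'$, each mapped homeomorphically onto $I^+$. Call them *strands*. One strand lies in $E$. Let $I$ be the interval of length $C\Lambda$ concentric with $I^+$.

*Claim.* If $h(a)\in E$, $\phi(a)=t\in I\cap\mathbb Z$ and $b\sim a$, then $h(b)\in E$.

By (7) and tautness, there are arcs $A\ni a$ and $B\ni b$ that $\phi$ maps homeomorphically onto $[t-3\Lambda,t+3\Lambda]$ and $[t-2\Lambda,t+2\Lambda]$ respectively. Each is embedded by $h$ in a strand. By Lemma 2.4(b), $\alpha(B)\subset\alpha(A)$.

At the ends $b_\pm$ of $B$, the value of $\phi$ is an integer, so $P(b_\pm)=j$. By (7), $\alpha(b_-)\neq\alpha(b_+)$. Lemma 2.4(a) gives subarcs $A_1\subset A$ and $B_1\subset B$, both mapped onto the arc from $\alpha(b_-)$ to $\alpha(b_+)$, with ends going to ends.

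By (7), $\phi$ varies by more than $2\Lambda>2$ on each of $A_1$ and $B_1$. So each of $h(A_1)$ and $h(B_1)$ contains a peak, where $P\ge K$. At their ends, $P<j+C<K$ by (5) and (3). Hence on each of these two arcs the maximum of $P$ is attained at a peak.

Since $\alpha(A_1)=\alpha(B_1)$, the two maxima differ by less than $C<K$, by (5). By (P2), the two peaks coincide. Thus $h(A)$ and $h(B)$ lie in the same strand, which proves the claim.

Let $r_E:T'\to E$ be the nearest-point retraction, and put $f=\phi\circ r_E\circ h$. If $f(a)\in I\cap\mathbb Z$, then $h(a)\in E$. The claim and (7) then give $|f(a)-f(b)|<\Lambda$ for all $b\sim a$. But $f(a_0)$ and $f(b_0)$ are the two ends of $\phi(E)\supset I$. This contradicts Lemma 2.3. ∎

## 5. Proof of Theorem A

Let $T_0,T_1,\dots$ be plane trees whose diameters are at most a common integer $D$. Construct $g_N:T_{N+1}\to T_N$ as in Section 3, with parameters $D$ and $K_N$. Choose $K_N\ge N$ inductively, so large that:

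$(**)$ Points of $T_N$ at distance less than $2/K_N$ have images at distance less than $2^{-N}$ in every $T_i$ with $i\le N$.

Let $X=\varprojlim(T_N,g_N)$. The projections $\pi_N:X\to T_N$ are onto.

**Proposition 5.1.** *The continuum $X$ is an indecomposable plane arc continuum of span zero. For a tree $S$, it is $S$-like if and only if $T_N\preceq S$ for infinitely many $N$.*

*Moreover, if $Y$ is a proper subcontinuum of $X$, then for all large $N$ the map $\pi_N|_Y$ is injective and $\pi_N(Y)$ contains at most one leaf of $T_N$.*

*Proof.* **Planarity.** By Lemma 3.3 and (F3), $X$ embeds in a sphere. Being one-dimensional, it embeds in the plane.

**Span.** Let $f_1,f_2$ map a continuum to $X$ with equal images. By Lemma 3.2 and $(**)$, for each $N$ there is a point $z_N$ with
$$d(\pi_if_1(z_N),\pi_if_2(z_N))<2^{-N}\qquad\text{for all }i\le N.$$
The two maps agree at any cluster point of the sequence $(z_N)$.

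**Subcontinua.** Let $Y$ be a proper subcontinuum, and put $Y_N=\pi_N(Y)$. If $Y_{N+1}$ contains a lap, then $Y_i$ is $2^{-N}$-dense in $T_i$ for all $i\le N$, by Lemma 3.1(b) and $(**)$. Since $Y\ne X$, this happens for only finitely many $N$.

An arc joining two components of $F_N$ contains a whole edge. So for large $N$, the set $Y_N$ meets at most one component of $F_N$. Since $F_N$ has at least three components, $X$ is not the union of two proper subcontinua.

We have $g_N(F_{N+1})\subset F_N$. Hence either $Y_N$ misses $F_N$ for all large $N$, or it meets $F_N$ for all $N$. In either case Lemma 3.1(d) shows that, for large $N$, the set $Y_{N+1}$ is an arc or a point and is mapped homeomorphically onto $Y_N$. Thus $Y$ is an arc or a point, and the last assertion of the proposition follows.

**Tree type.** If $T_N\preceq S$ for infinitely many $N$, then $X$ has $\varepsilon$-maps onto $S$ by (F1).

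Conversely, suppose that $X$ is $S$-like but $T_N\not\preceq S$ for all $N\ge N_0$. Take $\delta$ and $K_*$ from Proposition 4.1, with $k$ the number of leaves of $S$. Increase $N_0$ so that $N_0\ge K_*$.

Choose $f:X\to S$ such that the $\pi_{N_0}$-image of every fibre has diameter less than $\delta$. By compactness, every map sufficiently close to $f$ has the same property. The map $f$ is a uniform limit of maps that factor through the projections: embed $S$ as a retract of $\mathbb R^2$ and use the Stone–Weierstrass theorem. So we may assume that $f=\alpha\pi_{N_1}$, where $N_1\ge N_0$ and $\alpha:T_{N_1}\to S$.

For $N\le N_1$, let $h_N:T_{N_1}\to T_N$ be the composite bonding map. These maps are taut by Lemma 3.1(c), and $\alpha$ is $\delta$-fine for $h_{N_0}$. By repeated use of Proposition 4.1, $\alpha$ is $\delta$-fine for the identity of $T_{N_1}$.

Now apply Lemma 2.2 to $T_{N_1}$, the loop $\alpha w|_{[0,1]}$, the path $p(t)=t$ and $j=0$. It gives $1<\frac1{2n}$, a contradiction. ∎

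*Proof of Theorem A.* If $\mathcal U$ contains the arc, then it contains every tree, and Knaster's buckethandle continuum has the required properties.

If $\mathcal U$ is empty, let $T_N$ be the simple $(N+3)$-od. These trees have diameter $2$, and no tree has infinitely many of them as monotone images. Apply Proposition 5.1.

In the remaining case there is a finite set $\mathcal F\subset\mathcal U$ with
$$\mathcal U=\{S:\ T\preceq S\text{ for some }T\in\mathcal F\}.$$
Otherwise we could choose an infinite sequence in $\mathcal U$ with no term $\preceq$ a later one, contrary to (F5). Every member of $\mathcal F$ has a branch point. Let $T_N$ run periodically through $\mathcal F$, and apply Proposition 5.1. ∎

## 6. Proof of Theorem B

Write $\operatorname{lf}$ and $\operatorname{br}$ for the numbers of leaves and branch points, and let $r=b_1(G)$. Choose arcs $\gamma_1,\dots,\gamma_r$, one in the interior of each edge outside a spanning tree of $G$. Removing their interiors leaves a tree $T$ with
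$$\operatorname{lf}(T)=\operatorname{lf}(G)+2r,\qquad\operatorname{br}(T)=\operatorname{br}(G).$$
Make $T$ a plane tree, using an embedding $G\subset S^2$ if $G$ is planar.

Let $X$ be the continuum of Proposition 5.1 for the constant sequence $T_N=T$. The bonding maps fix the leaves. So the ends of $\gamma_i$ define constant threads $a_i,b_i\in X$, which we call *marked points*. By Proposition 5.1, an arc in $X$ contains at most one marked point, and only as an end.

Let $Q:X\to X_G$ be the quotient map that identifies $a_i$ with $b_i$ for each $i$. Identifying the corresponding leaves of $T$ gives a copy of $G$. The projections $\pi_N$ therefore induce maps of $X_G$ onto $G$ with arbitrarily small fibres. So $X_G$ is $G$-like.

**Subcontinua.** Let $Y$ be a nondegenerate proper subcontinuum of $X_G$. The components of $Q^{-1}(Y)$ are arcs or points.

Suppose some component contains no marked point. It then has arbitrarily small clopen neighbourhoods in $Q^{-1}(Y)$ containing no marked point, and their images are clopen in $Y$. So this component is all of $Q^{-1}(Y)$, and $Y$ is an arc.

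Otherwise, each component contains exactly one marked point. Since $Y$ is connected, there are exactly two components, containing $a_i$ and $b_i$ for a single $i$. Again $Y$ is an arc.

In both cases $Q^{-1}(Y)$ is nowhere dense, because proper subcontinua of an indecomposable continuum are nowhere dense. So $X_G$ is indecomposable.

**Planarity.** If $G$ is planar, use the second part of Lemma 3.3. By (F3) and (F4), $X$ lies in a sphere together with the disjoint arcs $\varprojlim\gamma_i$. Each of these meets $X$ exactly in $a_i$ and $b_i$. Collapsing these arcs embeds $X_G$ in a sphere, and hence, being one-dimensional, in the plane.

**Smaller graphs.** Suppose that $X_G$ is $H$-like, where $H\not\cong G$ is a monotone image of $G$. We will cut $H$ open to obtain a tree.

Let $\varepsilon>0$ be smaller than one tenth of every distance between distinct marked points. Let $A_i$ and $B_i$ be the open $\varepsilon$-balls about $a_i$ and $b_i$. Compose $Q$ with a map $X_G\to H$ having sufficiently small fibres. By compactness, we obtain a map $f:X\to H$ each of whose fibres either has diameter less than $\varepsilon$ or lies in some $A_i\cup B_i$.

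Put $H_0=f(X)$. Let $O_i\subset H_0$ be the open set of points whose fibres lie in $A_i\cup B_i$. The sets $O_i$ are pairwise disjoint, and $O_i$ contains the nonempty compact set $E_i=f(\overline{A_i})\cap f(\overline{B_i})$. Cover $E_i$ by finitely many disjoint subcontinua of $O_i$, each meeting $E_i$, and collapse each of these subcontinua to a point.

This gives a monotone image $H'$ of $H_0$, a surjection $f':X\to H'$, and $m\ge r$ *special points* in $H'$. The fibre of a special point lies in some $A_i\cup B_i$ and meets both balls. All other fibres have diameter at most $2\varepsilon$.

Consider a sufficiently short open arc of $H'$ issuing from a special point. Each fibre over this arc lies in $A_i$ or in $B_i$. By connectedness, it is the same ball along the whole arc. Split the special point into two points, one for each ball, and attach each issuing arc to the point for its ball.

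Doing this at every special point gives a finite $1$-complex $S$. The map $f'$ lifts to a continuous surjection $X\to S$ whose fibres have diameter at most $2\varepsilon$. In particular, $S$ is connected, and
$$r\ge b_1(H)\ge b_1(H_0)\ge b_1(H')=b_1(S)+m\ge r .$$
So equality holds throughout, $S$ is a tree, and $m=r$. By (F1), applied to $G\to H\to H_0\to H'$,
$$\operatorname{lf}(H')\le\operatorname{lf}(G),\qquad\operatorname{br}(H')\le\operatorname{br}(G),\quad\text{with at least one inequality strict.}\tag{8}$$
Consequently
$$\operatorname{lf}(S)\le\operatorname{lf}(H')+2r\le\operatorname{lf}(T).\tag{9}$$

We claim that $T\not\preceq S$. Otherwise equality holds throughout (9). Then $\operatorname{lf}(H')=\operatorname{lf}(G)$, and all $2r$ points created by splitting are leaves of $S$. It follows that
$$\operatorname{br}(H')=\operatorname{br}(S)\ge\operatorname{br}(T)=\operatorname{br}(G),$$
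contradicting (8).

By (9), the trees $S$ obtained as $\varepsilon\to0$ belong to finitely many homeomorphism types. Thus $X$ is $S$-like for a single tree $S$ with $T\not\preceq S$. This contradicts Proposition 5.1. ∎
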